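\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}

\title{The classification of non-degenerate potentials on the quiver $X_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
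\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine all the non-degenerate potentials on the exceptional quiver
$X_7$ and classify them up to right equivalence, over an arbitrary field.
In particular, we prove in every characteristic the conjecture of Geiss,
Labardini-Fragoso and Schr\"oer that there is more than one class.

Over an algebraically closed field of characteristic other than $2$, the
classes are parameterized by the affine line. They give exactly two weak right
equivalence classes and exactly two Jacobian algebras, both finite-dimensional.

In characteristic $2$, the classes correspond to power series of order two in
one variable, modulo the changes of variable whose Schwarzian vanishes at the
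origin. The Jacobian algebra is finite-dimensional precisely when the series
has non-zero derivative.
\end{abstract}

\maketitle

\section{Introduction}

Derksen, Weyman and Zelevinsky~\cite{DWZ08} extended quiver mutation to quivers
with potentials. The potentials relevant to cluster algebras are the
\emph{non-degenerate} ones, for which iterated mutation never produces a
$2$-cycle. The Jacobian algebra and the categories built from a potential
depend only on its right equivalence class, so one would like to know these
classes for a given quiver.

For most quivers of finite mutation type, Geiss, Labardini-Fragoso and
Schr\"oer~\cite{GLS16} proved that the non-degenerate potential is unique up to
\emph{weak} right equivalence, where one may also multiply the potential by a
non-zero scalar. Closed surfaces with at most two punctures were studied
further in~\cite{GLM22}. One case left open in~\cite{GLS16} is the quiver $X_7$
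of Derksen and Owen~\cite{DO08}. It has vertices $0,1,\dots,6$ and arrows
\[
\alpha_i \colon 0 \to 2i-1, \qquad
\beta_i, \delta_i \colon 2i-1 \to 2i, \qquad
\gamma_i \colon 2i \to 0 \qquad (1 \le i \le 3).
\]
The classification of its non-degenerate potentials over $\mathbb{C}$ is posed
as a problem in~\cite[\S9.5.1]{GLS16}, together with the conjecture that there
are at least two right equivalence classes.

The closest earlier work is that of Ladkani~\cite{Lad25}. Put
$B_i=\alpha_i\beta_i\gamma_i$, $\Delta_i=\alpha_i\delta_i\gamma_i$ and, for a
non-zero element $\lambda$ of the ground field $K$,
\[
L_\lambda = B_1+B_2+B_3+
\lambda(\Delta_1\Delta_2+\Delta_2\Delta_3+\Delta_3\Delta_1).
\]
Let $W_0=L_1$ and $W_1=W_0+\Delta_1\Delta_2\Delta_3$. Ladkani proved that
$W_0+P(\Delta_1\Delta_2\Delta_3)$ is non-degenerate for every power series $P$
without constant term. He showed, partly by computer, that the Jacobian
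algebras of $W_0$ and $W_1$ are finite-dimensional, except for that of $W_0$ in
characteristic $2$. This settled the conjecture in characteristic $2$. It left
open the conjecture in the other characteristics, and the classification in
all of them.

In this paper we solve the classification problem over every field. Our first
result is that non-degeneracy can be read off from the cycles of length at most
$6$.

\begin{thm} \label{t:A}
Let $W$ be a potential on $X_7$ and denote by $\langle w\rangle$ the
coefficient in $W$ of a cycle $w$, taken up to rotation. Then $W$ is
non-degenerate if and only if the three scalars
\begin{align*}
\lambda_{ij} = {}&
\langle B_i\rangle\langle B_j\rangle\langle\Delta_i\Delta_j\rangle
-\langle B_i\rangle\langle\Delta_j\rangle\langle\Delta_i B_j\rangle \\
&-\langle\Delta_i\rangle\langle B_j\rangle\langle B_i\Delta_j\rangle
+\langle\Delta_i\rangle\langle\Delta_j\rangle\langle B_iB_j\rangle
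\qquad (1\le i<j\le 3)
\end{align*}
are non-zero.
\end{thm}

The classification takes two quite different forms, according to the
characteristic.

\begin{thm} \label{t:B}
Assume that $\ch K\ne2$.
\begin{enumerate}
\item[(a)]
Every non-degenerate potential on $X_7$ is right equivalent to
$L_\lambda+c(\Delta_1\Delta_2)^2$ for some $\lambda\in K^\times$ and $c\in K$.
Two pairs $(\lambda,c)$, $(\lambda',c')$ give right equivalent potentials if and
only if $(\lambda',c')=(\mu^2\lambda,\mu^4c)$ for some $\mu\in K^\times$.
\item[(b)]
Suppose that every element of $K$ is a square. Then every non-degenerate
potential is right equivalent to $W_0+s\Delta_1\Delta_2\Delta_3$ for a scalar
$s$ which is unique up to sign. There are exactly two weak right equivalence
classes, those of $W_0$ and $W_1$.
\end{enumerate}
\end{thm}

The classes are separated by an explicit invariant, which we call the
discriminant. It is defined over every field and gives the conjecture
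of~\cite{GLS16} in full.

\begin{cor*}
Over any field, $W_0$ and $W_1$ are not right equivalent, not even weakly.
\end{cor*}

To describe the answer in characteristic $2$, consider the following group of
changes of variable, whose defining equation expresses the vanishing of the
Schwarzian at the origin:
\[
\Gamma=\{a_1z+a_2z^2+a_3z^3+\dots\in K[[z]] \,:\, a_1\ne0,\ a_1a_3=a_2^2\}.
\]

\begin{thm} \label{t:C}
Assume that $\ch K=2$. There is a bijection between the right equivalence
classes of non-degenerate potentials on $X_7$ and the $\Gamma$-orbits of power
series $F\in K[[z]]$ of order exactly $2$. It sends the class of
$W_0+P(\Delta_1\Delta_2\Delta_3)$ to the orbit of $z^2+P(z^3)$.
\end{thm}

The bijection is made precise in Theorem~\ref{t:char2}. For algebraically
closed $K$, the orbits are listed without repetitions in
Proposition~\ref{p:orbits}. They come in families of arbitrarily large
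dimension. Finally, we settle the question of finite-dimensionality for all the
non-degenerate potentials, without using a computer.

\begin{thm} \label{t:D}
Let $W$ be a non-degenerate potential on $X_7$ and let $\cP(X_7,W)$ be its
Jacobian algebra.
\begin{enumerate}
\item[(a)]
If $\ch K\ne2$, then $\cP(X_7,W)$ is finite-dimensional. Moreover,
$\cP(X_7,W_0)$ and $\cP(X_7,W_1)$ are not isomorphic. If every element of $K$ is
a square, then $\cP(X_7,W)$ is isomorphic to one of them.
\item[(b)]
If $\ch K=2$ and $W$ corresponds to $F$, then $\cP(X_7,W)$ is
finite-dimensional if and only if $F'\ne0$.
\end{enumerate}
\end{thm}

Let us outline the paper and indicate what is borrowed from elsewhere.
In Section~\ref{sec:nondeg} we prove Theorem~\ref{t:A}. We rely on Ladkani's
formulas for the mutations of certain potentials on $X_7$, and on a grading
that he introduced for a different purpose. Gradings were used to prove
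non-degeneracy in~\cite{dTVdB13}, and a criterion of a similar kind for the
quiver $T_1$ is due to Geuenich, see~\cite[\S9]{GLS16}.

In Section~\ref{sec:disc} we construct the discriminant and prove
Theorem~\ref{t:B}. Higher terms are removed by successive approximation, as
in~\cite{DWZ08,GLS16}; for general finite determinacy results in characteristic
zero see~\cite{HZ26}. The main point is to factor an arbitrary right
equivalence into elementary ones whose effect can be computed.

Section~\ref{sec:two} deals with characteristic $2$. We evaluate a potential on
a nine-parameter family of representations and split off a non-degenerate
quadratic form in eight of the parameters. The series $F$ is the residual part
in the sense of the splitting lemma of singularity theory, whose uniqueness in
characteristic $2$ is due to Greuel and Pfister~\cite{GP25}. We prove the
filtered version that we need. Jacobian algebras are the subject of
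Section~\ref{sec:jac}.

\section{A criterion for non-degeneracy}
\label{sec:nondeg}

\subsection{Preliminaries}

We follow~\cite{DWZ08}, except that paths are composed from left to right.
Potentials are always taken up to cyclic equivalence. Automorphisms of a
complete path algebra are assumed to fix the vertices, and derivations are
continuous and vanish on the vertices. Two potentials are \emph{right
equivalent} if an automorphism takes one to the other. Mutation at a vertex not
lying on a $2$-cycle is an involution on right equivalence classes of reduced
quivers with potentials~\cite[Theorem~5.7]{DWZ08}.

Let $Q=X_7$ and abbreviate $x_i=\Delta_i$, $y_i=B_i$, with indices modulo $3$.
Then
\[
R=e_0\wh{KQ}e_0=K\llangle x_1,x_2,x_3,y_1,y_2,y_3\rrangle .
\]
Every cycle passes through $0$, so a potential is a series in cyclic words in
these six letters. A cyclic word is \emph{admissible} if it has at least two
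letters and cyclically adjacent letters have different indices. It is
\emph{pure} if in addition it involves only the $x_i$. A series of pure words is
also called pure. We put
\[
h=x_1x_2x_3,\qquad \bar h=x_3x_2x_1,\qquad
\sigma=x_1+x_2+x_3,\qquad \sigma_i=\sigma-x_i .
\]

The quiver $X_7'=\mu_0(X_7)$ has arrows
\[
a_i\colon0\to2i,\qquad b_{ij}\colon2i\to2j-1\ \ (i\ne j),\qquad
c_i\colon2i-1\to0,\qquad d_i\colon2i-1\to2i .
\]
We shall use the following facts.

\begin{prop}[{\cite[\S3.3]{Lad25}}] \label{p:Lad}
Let $W=y_1+y_2+y_3+f$ with $f$ pure.
\begin{enumerate}
\item[(a)] $\mu_k(X_7,W)\simeq(X_7,W)$ for $k\ne0$.
\item[(b)] $\mu_0(X_7,W)\simeq(X_7',\sum_{i\ne j}a_ib_{ij}c_j+\Psi(f))$, where
$\Psi$ is the continuous linear map with
$\Psi(x_{i_1}\dots x_{i_r})=d_{i_1}b_{i_1i_2}\dots d_{i_r}b_{i_ri_1}$.
\item[(c)] If $W$ is non-degenerate, then $x_1x_2$, $x_2x_3$ and $x_3x_1$ appear
in $f$.
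\end{enumerate}
\end{prop}

\subsection{Weights and standard potentials}

Assign to the arrows of $X_7$ the \emph{weights}
\[
|\alpha_i|=|\gamma_i|=0,\qquad|\delta_i|=1,\qquad|\beta_i|=2,
\]
so that $|x_i|=1$ and $|y_i|=2$. There are finitely many paths of each weight.
We write $O(d)$ for terms of weight at least $d$, and $V_d$ for the space of
potentials which are homogeneous of weight $d$.

For $n\ge1$, let $G_n$ be the group of automorphisms $\vphi$ with
$\vphi(a)=a+O(|a|+n)$ for every arrow $a$, and let $\fg_n$ be the space of
derivations which are homogeneous of weight $n$. The \emph{leading term} of
$\vphi\in G_n$ is the derivation $D\in\fg_n$ with
$\vphi(a)=a+Da+O(|a|+n+1)$. Taking leading terms is a surjective homomorphism
$G_n\to\fg_n$ with kernel $G_{n+1}$. If $W=L+O(3)$ with $L\in V_2$, then
\begin{equation} \label{e:lead}
\vphi(W)=W+DL+O(n+3).
\end{equation}
Products $\cdots\vphi_3\vphi_2\vphi_1$ with $\vphi_n\in G_n$ converge in $G_1$.

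We describe $D\in\fg_n$ by the \emph{data} $l_i,r_i,X_i,Y_i\in R$, where
\[
D\alpha_i=l_i\alpha_i,\quad D\gamma_i=\gamma_ir_i,\quad
X_i=\alpha_i(D\delta_i)\gamma_i,\quad Y_i=\alpha_i(D\beta_i)\gamma_i .
\]
The elements $l_i,r_i$ are arbitrary of weight $n$. The elements $X_i$ and $Y_i$
are arbitrary combinations of words, of weights $n+1$ and $n+2$ respectively,
whose first and last letters have index $i$. These words have at least two
letters, with the one exception of $y_i$ in $X_i$ when $n=1$. Data that are not
mentioned are understood to be zero. We have $Dx_i=l_ix_i+x_ir_i+X_i$ and
\begin{equation} \label{e:DL}
DL_\lambda=\sum_{i=1}^3\bigl((l_i+r_i)y_i+Y_i+
\lambda(l_ix_i+x_ir_i+X_i)\sigma_i\bigr).
\end{equation}

\begin{lemma} \label{l:pure}
Let $L=y_1+y_2+y_3+q$ with $q\in V_2$ pure, and let $d\ge3$. Then $V_d$ is
spanned by $\fg_{d-2}L$ together with the pure words.
\end{lemma}
\begin{proof}
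Consider a word $y_ig$ of weight $d$. The derivation with $r_i=g$ takes $L$ to
$y_ig$ plus a combination of words having fewer letters $y_j$. By induction we
are reduced to words in the $x_i$. If such a word is not pure, it can be rotated
to the form $x_igx_i$, and then it is the image of $L$ under the derivation with
$Y_i=x_igx_i$.
\end{proof}

\begin{defn}
A potential is \emph{standard} if it equals $L_\lambda+f$, where
$\lambda\in K^\times$ and $f=O(3)$ is pure. It is \emph{almost standard} if it
differs from a standard one by $O(5)$.
\end{defn}

\begin{lemma} \label{l:standard}
Let $W$ be a potential such that for each $i$, at least one of $x_i,y_i$ is a
term of $W$. Then $W$ is right equivalent to $y_1+y_2+y_3+f$, where $f$ is pure
and the coefficient of $x_ix_j$ in $f$ is $\lambda_{ij}$ times a non-zero
scalar. If all the $\lambda_{ij}$ are non-zero, then $W$ is right equivalent to
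a standard potential.
\end{lemma}
\begin{proof}
The linear form on $Kx_i+Ky_i$ given by $x_i\mapsto\langle y_i\rangle$,
$y_i\mapsto-\langle x_i\rangle$ has kernel spanned by
$\langle x_i\rangle x_i+\langle y_i\rangle y_i$. The scalar $\lambda_{ij}$ is
obtained by applying these forms to the part of $W$ consisting of two-letter
words with indices $i,j$. Thus, after a linear change of the arrows
$\beta_i,\delta_i$, we may assume that the one-letter part of $W$ is
$y_1+y_2+y_3$, and the coefficient of $x_ix_j$ is then as stated.

Subtracting a multiple of $\delta_i\gamma_i\alpha_i\delta_i$ from $\beta_i$
removes the term $x_i^2$. Now apply Lemma~\ref{l:pure} and~\eqref{e:lead}
successively in weights $3,4,\dots$. For the last claim, multiply $\delta_i$ by
the coefficient of $x_{i+1}x_{i+2}$.
\end{proof}

\subsection{Mutations}

As in~\cite[\S5.2]{Lad25}, give the arrows $d_i$ of $X_7'$ \emph{degree} $1$ and
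all its other arrows degree $2$. A cycle through $0$ contains an arrow of each
of the types $a,b,c$, and any other cycle alternates between the types $d$ and
$b$. Hence every cycle has degree at least $6$, with equality only for the nine
cycles
\begin{equation} \label{e:nine}
a_ib_{ij}c_j\quad(i\ne j),\qquad d_ib_{ij}d_jb_{ji}\quad(i<j).
\end{equation}
Let $\cN'$ be the set of potentials on $X_7'$ in which all nine appear, and let
$\cN$ be the set of potentials on $X_7$ which are right equivalent to standard
ones. The quiver $X_7'$ has no parallel arrows, and its paths of length at least
$2$ have degree at least $3$. An automorphism therefore rescales each arrow
modulo terms of higher degree, so $\cN'$ is closed under right equivalence.

\begin{lemma} \label{l:side}
If $W'\in\cN'$, then the mutation of $(X_7',W')$ at any vertex other than $0$ is
isomorphic to $(X_7',W'')$ for some $W''\in\cN'$.
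\end{lemma}
\begin{proof}
The permutations of the indices preserve $\cN'$. So does the anti-automorphism
of $X_7'$ exchanging $2i-1$ with $2i$, $a_i$ with $c_i$ and $b_{ij}$ with
$b_{ji}$. It therefore suffices to mutate at the vertex $2$.

Let $\nu_{ij}$ and $\omega_{ij}$ be the coefficients in $W'$ of the two kinds of
cycles in~\eqref{e:nine}. In this proof $\{j,k\}=\{2,3\}$. In the pre-mutation,
give the arrows $[a_1b_{1j}]$, $[d_1b_{1j}]$, $a_1^*$, $b_{1j}^*$, $d_1^*$ the
degrees $4,3,1,1,2$ respectively. All the terms of the pre-mutated potential
have degree at least $6$, and its part of degree $6$ is
\[
\sum_j\bigl([a_1b_{1j}](\nu_{1j}c_j+b_{1j}^*a_1^*)+\nu_{kj}a_kb_{kj}c_j\bigr)+S_0,
\]
where
\[
S_0=\sum_j\bigl([d_1b_{1j}]b_{1j}^*d_1^*+\nu_{j1}a_jb_{j1}c_1
+\omega_{1j}[d_1b_{1j}]d_jb_{j1}\bigr)+\omega_{23}d_2b_{23}d_3b_{32}.
\]
Substitute $c_j\mapsto\nu_{1j}^{-1}(c_j-b_{1j}^*a_1^*)$ and then
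$[a_1b_{1j}]\mapsto[a_1b_{1j}]-\nu_{kj}\nu_{1j}^{-1}a_kb_{kj}$. This preserves
degrees and turns the part of degree $6$ into $\sum_j[a_1b_{1j}]c_j+S$, with
\[
S=S_0-\sum_j\nu_{kj}\nu_{1j}^{-1}a_kb_{kj}b_{1j}^*a_1^* .
\]
A term $pc_j$ or $[a_1b_{1j}]p$ of degree $e>6$ is removed by subtracting $p$
from $[a_1b_{1j}]$ or from $c_j$, respectively, and all the other changes caused
by this substitution have degree greater than $e$. In the limit we find that the
reduced part is $S$ plus terms of higher degree, on the quiver without the
arrows $c_j$ and $[a_1b_{1j}]$. The isomorphism of this quiver with $X_7'$ given
in~\cite[\S3.4]{Lad25}, namely
\begin{gather*}
a_j\mapsto b_{1k},\quad b_{j1}\mapsto c_k,\quad b_{jk}\mapsto d_k,\quad
d_j\mapsto b_{jk},\quad c_1\mapsto a_1,\\
[d_1b_{1j}]\mapsto a_j,\quad a_1^*\mapsto d_1,\quad d_1^*\mapsto c_1,\quad
b_{1j}^*\mapsto b_{j1},
\end{gather*}
takes the nine cycles of $S$ to those in~\eqref{e:nine}.
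\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
If neither $x_i$ nor $y_i$ is a term of $W$, then two of the scalars in the
theorem vanish, and the $2$-cycle $[\gamma_i\alpha_i]\beta_i$ survives in
$\mu_0(X_7,W)$. Otherwise Lemma~\ref{l:standard} applies. Together with
Proposition~\ref{p:Lad}(c), this shows that the condition is necessary, and that
it implies $W\in\cN$.

It remains to check that $\cN\cup\cN'$ is closed under mutation, up to
isomorphism. By Proposition~\ref{p:Lad} and Lemma~\ref{l:side}, only the
mutation of $W'\in\cN'$ at $0$ needs attention. The quadratic part of the
pre-mutation is $\sum_{i\ne j}\nu_{ij}[c_ja_i]b_{ij}$, so the mutation has the
form $(X_7,W)$. Since $\mu_0(X_7,W)\simeq(X_7',W')$ has no $2$-cycles,
Lemma~\ref{l:standard} applies to $W$. By Proposition~\ref{p:Lad}(b), the fact
that $W'\in\cN'$ forces all the $\lambda_{ij}$ to be non-zero. Hence $W\in\cN$.
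\end{proof}

In particular, a potential is non-degenerate if and only if it is right
equivalent to a standard one.

\section{The discriminant and the classification when $\ch K\ne2$}
\label{sec:disc}

Unless stated otherwise, the field in this section is arbitrary. We write $L$
for $L_\lambda$.

\subsection{Moves on pure words}

Let $\{i,j,k\}=\{1,2,3\}$. We consider two \emph{moves} relating pure cyclic
words $w,w'$ of length $d\ge3$:
\begin{enumerate}
\item[(I)] $w=gx_j$ and $w'=gx_k$, where $g$ begins and ends with $x_i$;
\item[(II)] $w=gx_ix_k$ and $w'=gx_kx_i$, where $g$ begins and ends with $x_j$
(possibly $g=x_j$).
\end{enumerate}

\begin{lemma} \label{l:moves}
\leavevmode
\begin{enumerate}
\item[(a)] For each move there is $D\in\fg_{d-2}$ such that $DL=\lambda(w+w')$ in
case \textup{(I)}, $DL=\lambda(w-w')$ in case \textup{(II)}, and $Dh$ is a single
pure word, up to sign and non-admissible words.
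\item[(b)] Any two pure words of length $d$ are connected by a sequence of moves.
\item[(c)] If $d\ge5$, some pure word of length $d$ is connected to itself by
three moves of type \textup{(I)} and two of type \textup{(II)}.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In case (I) take $X_i=g$, so that $Dh=gx_{i+1}x_{i+2}$. In case (II) take
$l_i=g$ and $r_i=-g$. Formula~\eqref{e:DL} gives
$\lambda(w-w')+\lambda(gx_ix_j-x_igx_j)$. The last two words contain $x_j^2$ up
to rotation, and we cancel them by a suitable choice of $Y_j$. Exactly one of
the two words in $Dh=(gx_i-x_ig)x_{i+1}x_{i+2}$ is admissible.

(b) The two words have a common letter, since each involves at least two of the
three letters. Starting from it, view them as closed walks on $\bZ/3$ with steps
$\pm1$. Move (I) exchanges ${+}{-}$ with ${-}{+}$, and move (II) exchanges
${+}{+}{+}$ with ${-}{-}{-}$. The claim follows because the number of positive
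steps of a closed walk is determined modulo $3$ by its length.

(c) There is a closed walk of length $d$ beginning with ${+}{+}{+}{-}$. Apply the
moves
\[
{+}{+}{+}{-}\ \to\ {-}{-}{-}{-}\ \to\ {-}{+}{+}{+}\ \to\ {+}{-}{+}{+}\ \to\
{+}{+}{-}{+}\ \to\ {+}{+}{+}{-}. \qedhere
\]
\end{proof}

\begin{prop} \label{p:normal}
For each $d\ge3$ choose a pure word $w_d$ of length $d$.
\begin{enumerate}
\item[(a)] $V_d=Kw_d+\fg_{d-2}L$. If $\ch K\ne2$ and $d\ne4$, then
$V_d=\fg_{d-2}L$.
\item[(b)] The $G_1$-orbit of any potential $L+O(3)$ contains a potential
$L+\sum_{d\ge3}c_dw_d$. If $\ch K\ne2$, one can take $c_d=0$ for $d\ne4$.
\end{enumerate}
\end{prop}
\begin{proof}
The first equality follows from Lemmas~\ref{l:pure} and~\ref{l:moves}. For
$d\ge5$, Lemma~\ref{l:moves}(c) gives $w_d\equiv-w_d$ modulo $\fg_{d-2}L$. For
$d=3$, move (II) gives $h\equiv\bar h$. The derivation with $X_1=y_1$ and
$r_1=-\lambda\sigma_1$ takes $L$ to $-\lambda^2x_1\sigma_1^2$, whence
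$h+\bar h\equiv0$. This proves~(a), and (b) follows from~\eqref{e:lead}.
\end{proof}

\subsection{Two linear forms}

The pure words of length $4$ are the three words $(x_ix_j)^2$ and the three words
$x_ix_jx_ix_k$. For a potential $W$, let $u(W)$ be the sum of the coefficients of
the former and $v(W)$ the sum of the coefficients of the latter.

Consider the matrices
\[
\xi_1=\begin{pmatrix}1\\1\end{pmatrix}\begin{pmatrix}-1&1\end{pmatrix},\qquad
\xi_2=\begin{pmatrix}1\\0\end{pmatrix}\begin{pmatrix}0&1\end{pmatrix},\qquad
\xi_3=\begin{pmatrix}0\\1\end{pmatrix}\begin{pmatrix}-1&0\end{pmatrix}.
\]
They satisfy
\begin{equation} \label{e:xi}
\xi_i^2=0,\qquad \xi_{i+1}+\xi_{i+2}+2\xi_{i+1}\xi_{i+2}=\xi_i-1,\qquad
\xi_1+\xi_2+\xi_3\equiv1\pmod 2 .
\end{equation}
For $U\in V_d$, let $\eps(U)$ be the trace of the matrix obtained by substituting
$x_i\mapsto\xi_i$ and $y_i\mapsto\lambda\xi_i$. The product of the $i$-th row and
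the $j$-th column displayed above is alternating in $i,j$ and equals $\pm1$ for
$i\ne j$. Hence $\eps$ vanishes on non-admissible words, equals $\pm1$ on pure
words, and equals $1$ on the pure words of length $4$.

\begin{lemma} \label{l:forms}
Let $D\in\fg_n$ with $n\ge2$.
\begin{enumerate}
\item[(a)] $\eps(DL)=-2\lambda\,\eps(Dh)$.
\item[(b)] If $n=2$ and $DL$ is pure, then $u(DL)=v(DL)=-\lambda\,\eps(Dh)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The spaces $\fg_n$ and $V_d$ have monomial bases, and we first work over the
polynomial ring $\bZ[\lambda]$.

The potential $D(L+2\lambda h)$ is given by~\eqref{e:DL} with $\sigma_i$ replaced
by $\sigma_i+2x_{i+1}x_{i+2}$. This factor evaluates to $\xi_i-1$, while $X_i$
and $Y_i$ evaluate to matrices of the form $\xi_ig\xi_i$. Since $\xi_i^2=0$, the
trace of each of the three summands vanishes. This proves~(a).

Define a linear form $\tau$ on the cyclic words of length $4$ in the $x_i$ by
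$\tau=u-v$. It vanishes on the part of weight $4$ of the ideal
$I_0=(x_i^2,[x_i,\sigma])_{1\le i\le3}$. Indeed, by permuting the indices and
reversing words it suffices to evaluate it on $x_1x_2[x_1,\sigma]$ and
$x_2x_3[x_1,\sigma]$. Their pure parts are
\[
x_1x_2x_1x_2+x_1x_2x_1x_3\qquad\text{and}\qquad x_2x_3x_1x_3-x_2x_3x_2x_1,
\]
on which $\tau$ is zero. Extend $\tau$ to $V_4$ by first substituting
$y_i\mapsto-\lambda\sigma x_i$. Modulo $I_0$ the element $\sigma$ is central and
$x_i\sigma_i=\sigma_ix_i=\sigma x_i$. Thus, after the substitution and modulo
$I_0$ and rotations, the terms of~\eqref{e:DL} involving $l_i,r_i$ cancel and
those involving $X_i,Y_i$ vanish. Hence $\tau(DL)=0$ for all $D\in\fg_2$.

By the last relation in~\eqref{e:xi}, the same substitution does not change
$\eps$ modulo $2$. On words in the $x_i$ we have $\eps=u+v$. It follows that
$\tilde v=(\eps-\tau)/2$ is a form on $V_4$ defined over $\bZ[\lambda]$, and
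(a) gives $\tilde v(DL)=-\lambda\,\eps(Dh)$ for all $D\in\fg_2$. These identities
are linear in $D$, so they remain true over $K$. On pure potentials
$\tilde v=v$ and $\tau=u-v$, and (b) follows.
\end{proof}

\subsection{Elementary right equivalences}

For $\mu\in K^\times$, let $\theta_\mu$ be the automorphism multiplying each
$\delta_i$ by $\mu$.

\begin{lemma} \label{l:scale}
If $W=L_\lambda+O(3)$ and $\wt W=L_{\lambda'}+O(3)$ are right equivalent, then
$\wt W\in G_1\theta_\mu(W)$ for some $\mu$ with $\lambda'=\mu^2\lambda$.
\end{lemma}
\begin{proof}
Let $\wt W=\vphi(W)$. Comparing the $3$-cycles shows that $\delta_i$ is not a
term of $\vphi(\beta_i)$. In all other cases, a path parallel to an arrow has at
least the weight of that arrow. Hence $\vphi=\vphi_1\vphi_0$, where
$\vphi_1\in G_1$ and $\vphi_0$ preserves weights. We have
$\vphi_0(x_i)=\mu_ix_i$ for some scalars $\mu_i$, and
$\vphi_0(y_i)\in Ky_i+Kx_i^2$. The equality $\vphi_0(L_\lambda)=L_{\lambda'}$
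gives $\vphi_0(y_i)=y_i$ and $\mu_i\mu_j\lambda=\lambda'$ for $i\ne j$. So the
$\mu_i$ have a common value $\mu$, and $\vphi_0$ agrees with $\theta_\mu$ on $R$.
\end{proof}

\begin{defn}
Let $W=L_\lambda+sh+\bar s\bar h+O(4)$ be almost standard, and write $u=u(W)$,
$v=v(W)$. We put
\[
\kappa(W)=\frac{s\bar s-\lambda v}{\lambda^2},\qquad
\disc(W)=\frac{(s+\bar s)^2+4\lambda u+4\lambda^2\kappa(W)}{\lambda^3},
\]
and call $\disc(W)$ the \emph{discriminant} of $W$.
\end{defn}

Suppose that the parts of weights $3$ and $4$ of a potential $L+O(3)$ involve
only the $x_i$. Write the sum of their non-admissible terms as
$\sum_ix_ig_ix_i$. The automorphism
$\beta_i\mapsto\beta_i-\delta_i\gamma_ig_i\alpha_i\delta_i$ lies in $G_1$, fixes
the $x_i$ and, modulo $O(5)$, simply deletes these terms. We call it
\emph{cleaning}.

Let $W$ be almost standard. An \emph{elementary step} from $W$ is an element of
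$G_1$ of one of the following types, where $a,c\in K$.
\begin{enumerate}
\item[(E0)] Conjugation by $1+a\delta_i\gamma_i\alpha_i$ or by
$1+a\gamma_i\alpha_i\delta_i$. These fix $R$ pointwise.
\item[(E1)] $\delta_i\mapsto\delta_i+a\delta_i\gamma_i\alpha_i\delta_i$, followed
by cleaning.
\item[(E2)] $\alpha_i\mapsto(1+ax_j)\alpha_i$ and
$\gamma_i\mapsto\gamma_i(1+ax_j)^{-1}$, followed by cleaning. Here $j=i$ is
allowed.
\item[(E3)] $\delta_i\mapsto\delta_i+c\beta_i$ and
$\gamma_i\mapsto\gamma_i(1+cg)^{-1}$, followed by cleaning, where
\[
g=\lambda\sigma_i+sx_{i+1}x_{i+2}+\bar sx_{i+2}x_{i+1}.
\]
\item[(E4)] An element $\vphi\in G_2$ such that $\vphi(W)$ is almost standard.
\end{enumerate}

\begin{lemma} \label{l:steps}
An elementary step takes $W$ to an almost standard potential with the same
discriminant. Steps \textup{(E0)--(E2)} preserve $\kappa$. Step \textup{(E3)} adds
$c(s+\bar s)-c^2\lambda^2$ to $\kappa$, and step \textup{(E4)} adds $\eps(Dh)$,
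where $D\in\fg_2$ is its leading term.
\end{lemma}
\begin{proof}
Steps (E0), (E1), and (E2) with $j=i$, do not change $W$ modulo $O(5)$. For the
others we use the symmetry in the indices, which at most interchanges $s$ and
$\bar s$.

Consider (E2) with $(i,j)=(1,2)$. The term $y_1$ is unchanged up to rotation.
Modulo $x_2^2$, the letter $x_1$ goes to $x_1+a(x_2x_1-x_1x_2)-a^2x_2x_1x_2$.
With $w=x_2x_1x_2x_3$ we get, modulo non-admissible words,
\begin{equation} \label{e:E2}
x_1\sigma_1\mapsto x_1\sigma_1+a(\bar h-h)-a^2w,\qquad
h\mapsto h+aw,\qquad \bar h\mapsto\bar h-aw .
\end{equation}
Thus
\[
(s,\bar s,u,v)\mapsto
\bigl(s-\lambda a,\ \bar s+\lambda a,\ u,\ v+a(s-\bar s)-\lambda a^2\bigr),
\]
which preserves $s+\bar s$, $u$ and $s\bar s-\lambda v$.

Consider (E3) with $i=1$. The terms of $W$ of weight at most $3$ that involve the
index $1$ add up to $y_1+x_1g$. Before cleaning, this goes to
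\[
y_1(1+cg)^{-1}+(x_1+cy_1)(1+cg)^{-1}g=y_1+x_1(g-cg^2+c^2g^3)+O(5),
\]
and the other terms change by $O(5)$. Put $w=x_1x_2x_3x_2+x_1x_3x_2x_3$. Modulo
$O(5)$ and non-admissible words,
$x_1g^2=\lambda^2(h+\bar h)+\lambda(s+\bar s)w$ and $x_1g^3=\lambda^3w$. Hence
\begin{equation} \label{e:E3}
(s,\bar s,u,v)\mapsto
\bigl(s-c\lambda^2,\ \bar s-c\lambda^2,\ u,\
v-2c\lambda(s+\bar s)+2c^2\lambda^3\bigr).
\end{equation}
So $\kappa$ increases by $c(s+\bar s)-c^2\lambda^2$, while $(s+\bar s)^2$
decreases by $4\lambda^2$ times this quantity.

In case (E4), $s$ and $\bar s$ are unchanged and $DL$ is pure. By
Lemma~\ref{l:forms}(b), both $u$ and $v$ decrease by $\lambda\,\eps(Dh)$.
\end{proof}

\begin{lemma} \label{l:factor}
If $\vphi\in G_1$ and both $W$ and $\vphi(W)$ are almost standard, then $\vphi$
is a composition of elementary steps.
\end{lemma}
\begin{proof}
Let $D\in\fg_1$ be the leading term of $\vphi$. Each $Y_i$ is a combination of
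$x_iy_i$, $y_ix_i$ and the words $x_ix_jx_i$. The leading terms of the two steps
(E0) have $Y_i=ax_iy_i$ and $Y_i=-ay_ix_i$. After composing with such steps, we
may assume that $Y_i=x_ig_ix_i$ with $g_i$ linear in the $x_j$.

Write $X_i=c_iy_i+c_i'x_i^2$. By~\eqref{e:DL}, the part of $DL$ involving the
letters $y_i$ is $\sum_i(l_i+r_i+\lambda c_i\sigma_i)y_i$. Since $DL$ is pure, we
get $r_i=-l_i-\lambda c_i\sigma_i$. Now, apart from cleaning, the leading terms
of (E1), (E2) and (E3) have the data
\[
X_i=ax_i^2;\qquad l_i=-r_i=ax_j;\qquad X_i=cy_i,\ r_i=-\lambda c\sigma_i,
\]
respectively. So there is a composition $\vphi'$ of such steps for which the
leading term $D'$ of $\vphi\vphi'^{-1}$ has only data of the form
$Y_i=x_ig_i'x_i$. Since $\vphi'(W)$ and $\vphi(W)$ are almost standard,
$D'L=\sum_ix_i^2g_i'$ is pure. This forces $g_i'=0$ for all $i$. Hence
$\vphi\vphi'^{-1}$ lies in $G_2$ and is a step (E4).
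\end{proof}

\subsection{The classification}

\begin{theorem} \label{t:disc}
Over any field, right equivalent standard potentials have the same discriminant.
Consequently $\disc(W)$ is defined for every non-degenerate potential $W$, and
$\disc(cW)=c^{-1}\disc(W)$ for $c\in K^\times$.
\end{theorem}
\begin{proof}
The automorphism $\theta_\mu$ multiplies $\lambda,s,\bar s,u,v$ by
$\mu^2,\mu^3,\mu^3,\mu^4,\mu^4$, so it preserves the discriminant. The first
claim now follows from Lemmas~\ref{l:scale}, \ref{l:steps} and~\ref{l:factor}.
If $W$ is standard, then dividing each $\beta_i$ by $c$ turns $cW$ into a
standard potential whose five parameters are those of $W$ multiplied by $c$.
\end{proof}

If $P(x)=sx+\dots$, then $\disc(W_0+P(h))=s^2$. In particular $\disc(W_0)=0$ and
$\disc(W_1)=1$, which proves the corollary stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:B}]
The existence of $(\lambda,c)$ is Proposition~\ref{p:normal}(b) with
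$w_4=(x_1x_2)^2$. The automorphism $\theta_\mu$ takes $(\lambda,c)$ to
$(\mu^2\lambda,\mu^4c)$. Conversely, a right equivalence preserves $\lambda$
modulo squares by Lemma~\ref{l:scale}, and it preserves the discriminant
$4c/\lambda^2$. This proves~(a). If every element of $K$ is a square, the
discriminant is therefore a complete invariant, and (b) follows from
$\disc(W_0+sh)=s^2$ and Theorem~\ref{t:disc}.
\end{proof}

\section{The classification in characteristic $2$}
\label{sec:two}

Throughout this section $\ch K=2$. For $n\ge1$, let $\cU_n$ be the group
$z+z^{n+1}K[[z]]$ under composition. For $\psi=z+a_2z^2+a_3z^3+\dots$ put
$\Sch(\psi)=a_3-a_2^2$. This defines a homomorphism $\cU_1\to K$, and
$\Gamma=\{\mu\psi:\mu\in K^\times,\ \Sch(\psi)=0\}$. Note that
\begin{equation} \label{e:cube}
\psi(z)^3\equiv z^3+a_2z^4+\Sch(\psi)z^5\pmod{z^6}.
\end{equation}

\subsection{A family of representations}

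Fix $\lambda\in K^\times$. Consider elements $\eta_1,\eta_2,\eta_3$ and a matrix
\[
M=\begin{pmatrix}m_1&1&p_3\\p_1&m_2&1\\1&p_2&m_3\end{pmatrix},
\qquad p_i=1+\pi_i ,
\]
subject to
\begin{equation} \label{e:det}
\det M=1+p_1p_2p_3+m_1p_2+m_2p_3+m_3p_1+m_1m_2m_3=0 .
\end{equation}
We regard
$t=(\pi_1,\pi_2,m_1,m_2,m_3,\eta_1-\lambda,\eta_2-\lambda,\eta_3-\lambda)$ as
eight formal variables. Equation~\eqref{e:det} determines $\pi_3$ as a power
series in the first five, without constant term.

Let $\rho$ be the representation of $X_7$ by matrices over $K[[z,t]]$ which sends
$\alpha_i$ to the $i$-th standard column of size $3$, $\gamma_i$ to the $i$-th
row of $M$, $\delta_i$ to $z$ and $\beta_i$ to $z^2\eta_i$. For a potential $U$,
let $\Tr U\in K[[z,t]]$ be the trace of $\rho(U)$. If $w$ is a cyclic word with
indices $i_1,\dots,i_r$, then
\begin{equation} \label{e:Tr}
\Tr w=z^{|w|}M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ri_1}\prod\eta_i ,
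\end{equation}
with one factor $\eta_i$ for each occurrence of $y_i$. In particular
$\Tr h=z^3$, and $(\Tr U)(z,0)=\eps(U)z^d$ for $U\in V_d$.

\begin{lemma} \label{l:coord}
For $\vphi\in G_n$ there exist $Z\in z+z^{n+1}K[[z,t]]$ and
$T\in t+z^nK[[z,t]]^8$ such that $\Tr\vphi(U)=(\Tr U)(Z,T)$ for every potential
$U$.
\end{lemma}
\begin{proof}
Write $\rho\vphi(\delta_i)=z\nu_i$ and $\rho\vphi(\beta_i)=z^2\nu_i\eta_i'$, and
put $M'_{ij}=\nu_i\,\rho\vphi(\gamma_i\alpha_j)$. Modulo $z^n$ we have
$\nu_i\equiv1$, $\eta'\equiv\eta$ and $M'\equiv M$. The trace $\Tr\vphi(w)$ is
given by~\eqref{e:Tr} with $M',\eta'$ in place of $M,\eta$. Every path parallel
to $\gamma_i$ ends with some $\gamma_j$, so the rows $\rho\vphi(\gamma_i)$ are
combinations of the rows of $M$. Hence $\det M'=0$.

The expression~\eqref{e:Tr} is unchanged if we replace $(z,M',\eta')$ by
$(\omega z,\omega^{-1}M',\omega^{-1}\eta')$ for a unit $\omega$, or conjugate
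$M'$ by a diagonal matrix. Take for $\omega$ the cube root of
$M'_{12}M'_{23}M'_{31}$ which is $1$ modulo $z^n$. Then conjugate by a diagonal
matrix congruent to $1$ modulo $z^n$ so that these three entries become $1$. The
resulting matrix has the same shape as $M$ and satisfies~\eqref{e:det}. We take
$Z=\omega z$ and read off $T$.
\end{proof}

\subsection{The series attached to a potential}

Let $W=L_\lambda+O(3)$. Then $\Tr W=z^2\Theta(z,t)$, where
$\Theta(0,t)=\sum_i\eta_im_i+\lambda\sum_ip_i$. Modulo cubic terms,
equation~\eqref{e:det} reads
\[
\sum_i\pi_i+\sum_im_i=\sum_i\pi_i\pi_{i+1}+\sum_im_i\pi_{i+1}.
\]
Therefore, again modulo cubic terms,
\[
\Theta(0,t)=\lambda+\lambda(\pi_1^2+\pi_1\pi_2+\pi_2^2)
+\sum_im_i(\eta_i-\lambda+\ell_i),
\]
where the $\ell_i$ are linear forms in $\pi_1,\pi_2,m_1,m_2,m_3$. So $t=0$ is a
critical point of $\Theta(0,t)$ with invertible Hessian matrix. By Hensel's lemma
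there is a unique $t_W\in(zK[[z]])^8$ with $\partial_t\Theta(z,t_W)=0$. Moreover,
any solution of this equation modulo $z^r$ which has no constant term is
congruent to $t_W$ modulo $z^r$.

\begin{defn}
The \emph{series of $W$} is $F_W(z)=(\Tr W)(z,t_W(z))=\lambda z^2+\dots$.
\end{defn}

By construction,
\begin{equation} \label{e:split}
(\Tr W)(z,t_W(z)+t)=F_W(z)+z^2N(z,t),
\end{equation}
where $N$ lies in the square of the ideal generated by the components of $t$ and
its Hessian matrix in $t$ is invertible.

\begin{example} \label{ex:P}
For $W=L_\lambda+P(h)$ we have $\Tr W=\Tr L_\lambda+P(z^3)$. Hence $t_W=0$ and
$F_W=\lambda z^2+P(z^3)$.
\end{example}

\begin{lemma} \label{l:F}
Let $W=L_\lambda+O(3)$.
\begin{enumerate}
\item[(a)] If $\wt W=W+U+O(d+1)$ with $U\in V_d$ and $d\ge3$, then
$F_{\wt W}\equiv F_W+\eps(U)z^d$ modulo $z^{d+1}$.
\item[(b)] If $W$ is almost standard, then at $t=t_W$ we have $m_i\equiv0$,
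$p_i\equiv1$ and $\eta_i\equiv\lambda+\bar sz$ modulo $z^2$.
\item[(c)] If $W$ is standard, then $F_{\theta_\mu(W)}(z)=F_W(\mu z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $t_{\wt W}\equiv t_W$ modulo $z^{d-2}$. By~\eqref{e:split},
$(\Tr W)(z,t_{\wt W})\equiv F_W$ modulo $z^{2d-2}$, and $2d-2\ge d+1$. It remains
to add $(\Tr U)(z,t_{\wt W})\equiv\eps(U)z^d$.

(b) Modulo $z^2$ we have $\Theta\equiv\Theta(0,t)+z(s+\bar sp_1p_2p_3)$.
By~\eqref{e:det}, this is
\[
\lambda+(s+\bar s)z+\sum_i(\eta_i+\lambda+\bar sz)m_i
\]
plus terms of order at least two in $\pi_1,\pi_2,m_1,m_2,m_3$. Its derivatives
with respect to $t$ vanish at the stated point.

(c) The function $\Tr\theta_\mu(W)$ is obtained from $\Tr W$ by replacing
$(z,M,\eta)$ by $(\mu z,M,\mu^{-2}\eta)$.
\end{proof}

\begin{prop} \label{p:psi}
Let $W=L_\lambda+O(3)$, let $\vphi\in G_n$ have leading term $D$, and put
$\wt W=\vphi(W)$. Then $F_{\wt W}=F_W\circ\psi$ for some $\psi\in\cU_n$ with
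\begin{equation} \label{e:psi}
\psi(z)^3\equiv(\Tr\vphi(h))(z,t_{\wt W})\pmod{z^{2n+4}}.
\end{equation}
In particular, the coefficient of $z^{n+1}$ in $\psi$ is $\eps(Dh)$.
\end{prop}
\begin{proof}
Write $F=F_W$. Take $Z,T$ from Lemma~\ref{l:coord} and put $E=T-t_W(Z)$.
By~\eqref{e:split},
\[
\Tr\wt W=F(Z)+Z^2N(Z,E).
\]
Let $\zeta\in\cU_n$ and $e\in(zK[[z]])^8$ be the values of $Z$ and $E$ at
$t=t_{\wt W}$. Differentiating with respect to $t$ at this point gives
\[
0=\bigl(F'(\zeta)+\zeta^2(\partial_zN)(\zeta,e)\bigr)\,\partial_tZ
+\zeta^2(\partial_tN)(\zeta,e)\,\partial_tE .
\]
Let $\fa\subseteq K[[z]]$ be the ideal generated by the components of $e$. Since
the Hessian is invertible, the components of $(\partial_tN)(\zeta,e)$ also
generate $\fa$. Furthermore $(\partial_zN)(\zeta,e)\in\fa^2$, the matrix
$\partial_tE$ is invertible, and $\partial_tZ$ is divisible by $z^{n+1}$. Hence
$\fa\subseteq(z^{n-1}F'(\zeta))+z^{n+1}\fa^2$, and Nakayama's lemma gives
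$\fa\subseteq(z^{n-1}F'(\zeta))$. It follows that
\[
F_{\wt W}=F(\zeta)+\zeta^2N(\zeta,e)=F(\zeta)+z^{2n}F'(\zeta)^2b
\]
for some $b\in K[[z]]$.

Write $F(\zeta+y)=F(\zeta)+F'(\zeta)y+y^2C(z,y)$ and look for $\psi$ in the form
$\zeta+z^{2n}F'(\zeta)\omega$. The equality $F\circ\psi=F_{\wt W}$ holds provided
that
\[
\omega+z^{2n}\omega^2\,C\bigl(z,z^{2n}F'(\zeta)\omega\bigr)=b,
\]
and this equation is solved in $K[[z]]$ by iteration. As $F'$ is divisible by
$z^2$, we have $\psi\equiv\zeta$ modulo $z^{2n+2}$. Since $\Tr\vphi(h)=Z^3$, we
obtain~\eqref{e:psi}. The last claim follows by comparing the coefficients of
$z^{n+3}$.
\end{proof}

\subsection{The Schwarzian condition}

Not every change of variable comes from a right equivalence. The obstruction is
measured by $\kappa$.

\begin{lemma} \label{l:Sch}
Let $\vphi$ be an elementary step from $W$ to $\wt W$, and let $\psi$ be as in
Proposition~\ref{p:psi}. Then $\Sch(\psi)=\kappa(\wt W)-\kappa(W)$. The
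coefficient of $z^2$ in $\psi$ is $a$ for a step \textup{(E2)} with $j\ne i$, and
is zero for all other steps.
\end{lemma}
\begin{proof}
By~\eqref{e:cube} and~\eqref{e:psi}, we have to compute $\Tr\vphi(h)$ at
$t=t_{\wt W}$ modulo $z^6$ and compare with Lemma~\ref{l:steps}. By
Lemma~\ref{l:F}(b), a word of weight $d\ge4$ contributes $z^d$ if it is pure and
nothing if it is not admissible.

For (E0), (E1), and (E2) with $j=i$, the result is $z^3$. For (E2) with $j\ne i$
it is $z^3+az^4$, by the last two formulas in~\eqref{e:E2} and symmetry. For (E4)
it is $z^3+\eps(Dh)z^5$.

Consider (E3), say with $i=1$. The only words of weight $3$ to be cleaned are
$x_1x_2^2$ and $x_1x_3^2$, so cleaning changes $y_1$ by $O(4)$. Thus
\begin{align*}
\vphi(h)&=(x_1+cy_1)(1+cg)^{-1}x_2x_3+O(6)\\
&=h+c\,(y_1x_2x_3+x_1gx_2x_3)+c^2(y_1gx_2x_3+x_1g^2x_2x_3)+O(6).
\end{align*}
By~\eqref{e:E3}, the coefficient of $\bar h$ in $\wt W$ is $\bar s+c\lambda^2$.
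The four terms in parentheses therefore contribute, in order,
\[
\lambda z^4+(\bar s+c\lambda^2)z^5,\qquad\lambda z^4+sz^5,\qquad
\lambda^2z^5,\qquad\lambda^2z^5 .
\]
The total is $z^3+(c(s+\bar s)+c^2\lambda^2)z^5$, as required.
\end{proof}

\begin{lemma} \label{l:lin2}
If $n\ge2$, then $\fg_nL$ is the kernel of $\eps$ on $V_{n+2}$. If $n\ge3$, there
is $D\in\fg_n$ with $DL=0$ and $\eps(Dh)=1$.
\end{lemma}
\begin{proof}
The space $\fg_nL$ lies in the kernel of the non-zero form $\eps$ by
Lemma~\ref{l:forms}(a), and it has codimension at most one by
Proposition~\ref{p:normal}(a). For the second claim, add up the derivations
attached to the five moves of Lemma~\ref{l:moves}(c).
\end{proof}

\begin{prop} \label{p:G1}
Let $W$ and $\wt W$ be almost standard, with the same $\lambda$. Then
$\wt W\in G_1W$ if and only if there exists $\psi\in\cU_1$ such that
\begin{equation} \label{e:match}
F_{\wt W}=F_W\circ\psi\qquad\text{and}\qquad
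\Sch(\psi)=\kappa(\wt W)-\kappa(W).
\end{equation}
\end{prop}
\begin{proof}
Necessity follows from Lemmas~\ref{l:factor} and~\ref{l:Sch}.

For sufficiency, say that $W$ is \emph{$n$-close} to $\wt W$ if it is almost
standard, $\wt W=W+O(n+2)$, and~\eqref{e:match} holds with some $\psi\in\cU_n$.
Our assumption is that $W$ is $1$-close. We show that if $W$ is $n$-close, then
$\vphi(W)$ is $(n+1)$-close for some $\vphi\in G_n$. The infinite product of
these automorphisms then takes $W$ to $\wt W$.

It suffices to find $\vphi\in G_n$ such that $\vphi(W)=\wt W+O(n+3)$ is almost
standard and the pair $W,\vphi(W)$ satisfies~\eqref{e:match} with a series
$\chi\equiv\psi$ modulo $z^{n+2}$. Indeed, the pair $\vphi(W),\wt W$ then
satisfies~\eqref{e:match} with $\chi^{-1}\circ\psi\in\cU_{n+1}$.

Write $\psi=z+az^{n+1}+\dots$ and $\wt W=W+U+O(n+3)$ with $U\in V_{n+2}$. In
characteristic $2$ we have $F_W\circ\psi\equiv F_W$ modulo $z^{n+3}$. Hence
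$\eps(U)=0$ by Lemma~\ref{l:F}(a).

If $n=1$, this says that $W$ and $\wt W$ have the same value of $s+\bar s$.
Perform a step (E2) with $j\ne i$ and parameter $a$, and then a step (E3), with
$c$ chosen so that $s$ reaches its value in $\wt W$. Both steps preserve
$s+\bar s$, so the result is $\wt W+O(4)$. Lemma~\ref{l:Sch} provides $\chi$.

If $n\ge2$, then $U=DL$ for some $D\in\fg_n$ by Lemma~\ref{l:lin2}. For $n\ge3$
the same lemma allows us to require $\eps(Dh)=a$. Choose $\vphi\in G_n$ with
leading term $D$, and let $\chi\in\cU_n$ be given by Proposition~\ref{p:psi}.
Then $\vphi(W)=\wt W+O(n+3)$ is almost standard. If $n\ge3$, we have
$\chi=z+az^{n+1}+\dots$, $\Sch(\chi)=0$ and $\kappa(\vphi(W))=\kappa(W)$, as
needed. If $n=2$, then $\vphi$ is a step (E4), so
\[
\Sch(\chi)=\kappa(\vphi(W))-\kappa(W)=\kappa(\wt W)-\kappa(W)=\Sch(\psi).
\]
On $\cU_2$ the function $\Sch$ is the coefficient of $z^3$, and hence
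$\chi\equiv\psi$ modulo $z^4$.
\end{proof}

\subsection{The classification}

Put $w_{2r}=(x_1x_2)^r$ and $w_{2r+1}=(x_1x_2)^rx_3$. Call a potential
\emph{normal} if it has the form $L_\lambda+\sum_{d\ge3}c_dw_d$ with
$\lambda\ne0$. A normal potential has $\bar s=v=0$, so $\kappa=0$. The next
theorem and Example~\ref{ex:P} together give Theorem~\ref{t:C}.

\begin{theorem} \label{t:char2}
Let $K$ be any field of characteristic $2$.
\begin{enumerate}
\item[(a)] Every non-degenerate potential on $X_7$ is right equivalent to a
normal one.
\item[(b)] The map $W\mapsto F_W$ is a bijection from the normal potentials to
the power series of order $2$.
\item[(c)] Two standard potentials with $\kappa=0$ are right equivalent if and
only if their series lie in the same $\Gamma$-orbit.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition~\ref{p:normal}(b). By Lemma~\ref{l:F}(a), the
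coefficient of $z^d$ in $F_W$ is $c_d$ plus a function of
$\lambda,c_3,\dots,c_{d-1}$, which gives~(b). The automorphisms $\theta_\mu$
preserve the condition $\kappa=0$, so (c) follows from Lemma~\ref{l:scale},
Lemma~\ref{l:F}(c) and Proposition~\ref{p:G1}.
\end{proof}

Normal forms under the full group of changes of variable were found by
Nguyen~\cite{Ngu}. For the subgroup $\Gamma$ there is one extra parameter,
denoted by $b$ below.

\begin{prop} \label{p:orbits}
If $K$ is algebraically closed, each $\Gamma$-orbit of series of order $2$
contains exactly one of the following:
\begin{align*}
&z^2+bz^6;\\
&z^2+c_3z^3+bz^5 && (c_3\ne0);\\
&z^2+bz^6+c_dz^d+c_{d+2}z^{d+2}+\dots+c_{2d-3}z^{2d-3}
&& (d\ge5\text{ odd},\ c_d\ne0).
\end{align*}
\end{prop}
\begin{proof}
Rescale so that $F=z^2+\dots$. The remaining freedom is the group
$\Gamma_1=\Gamma\cap\cU_1$. Let $d\le\infty$ be the least odd exponent in $F$,
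which is constant on the orbit, and let $c$ be its coefficient. Put
$e(n)=\min(2n+2,d+n)$, a strictly increasing function of $n$. For
$\psi=z+az^{n+1}+\dots$, the difference $F\circ\psi-F$ is divisible by
$z^{e(n)}$, and its coefficient of $z^{e(n)}$ is
\[
a^2\ \text{ if } n<d-2,\qquad a^2+ca\ \text{ if } n=d-2,\qquad
ca\ \text{ if } n>d-2 .
\]
In $\Gamma_1\cap\cU_n$ every value of $a$ occurs if $n\ne2$, and only $a=0$
occurs if $n=2$. We can thus remove successively the terms $z^{e(n)}$ with
$n\ne2$, and this leaves a series in the list.

Suppose that $F$ and $F\circ\psi$ are both in the list, with $\psi\in\Gamma_1$.
The same formulas show that either $\psi=z$, or $d<\infty$ and
$\psi=z+cz^{d-1}+\dots$. In the second case, let $w=\iota(z)\in\cU_1$ be the root
of $(F(w)-F(z))/(w-z)=w+z+\dots$. Then $F\circ\iota=F$, and $\iota\ne z$ because
$F'\ne0$. Hence $\iota=z+cz^{d-1}+\dots$ as well. We have $\Sch(\iota)=0$. This
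is clear for $d\ge5$, and for $d=3$ it holds because the coefficient of $z^5$ in
$F\circ\iota-F$ is $c\Sch(\iota)$. The dichotomy above now applies to
$\iota\circ\psi\in\Gamma_1\cap\cU_{d-1}$ and gives $\iota\circ\psi=z$. So
$F\circ\psi=F$.
\end{proof}

\section{The Jacobian algebras}
\label{sec:jac}

\subsection{Finite-dimensionality}

Recall that $\cP(X_7,W)=\wh{KQ}/\cJ(W)$, where $\cJ(W)$ is the closed ideal
generated by the cyclic derivatives of $W$, and that
$\vphi(\cJ(W))=\cJ(\vphi(W))$ for every automorphism
$\vphi$~\cite[Proposition~3.7]{DWZ08}. Let $W=y_1+y_2+y_3+f$ be standard.
By~\cite[\S\S4.2, 4.3]{Lad25}, the algebra $\cP(X_7,W)$ is finite-dimensional if
and only if
\[
A=e_0\cP(X_7,W)e_0\simeq K\llangle x_1,x_2,x_3\rrangle\big/
\overline{(x_i^2,[x_i,\partial_{x_i}f])}_{1\le i\le3}
\]
is finite-dimensional. The algebra $A$ is complete for the filtration by word
length, and its associated graded algebra $\gr A$ is a quotient of
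\[
A_0=K\langle x_1,x_2,x_3\rangle/(x_i^2,[x_i,\sigma])_{1\le i\le3}.
\]
Algebras of this kind arise from central extensions of preprojective
algebras~\cite{ER06}. In $A_0$ the element $\sigma$ is central and
\begin{equation} \label{e:A0}
0=x_1^2=\sigma^2-2\sigma(x_2+x_3)+x_2x_3+x_3x_2 .
\end{equation}
Thus $A_0$ is spanned over $K[\sigma]$ by $1,x_2,x_3,x_2x_3$, and $A$ is
finite-dimensional as soon as $\sigma$ is nilpotent in $\gr A$.

\begin{prop} \label{p:fd}
If $\ch K\ne2$, then $\cP(X_7,W)$ is finite-dimensional. If $\ch K=2$, it is
finite-dimensional if and only if $F_W'\ne0$.
\end{prop}
\begin{proof}
Taking the commutator of~\eqref{e:A0} with $x_2$ gives $2\sigma[x_2,x_3]=0$. The
quotient of $A_0$ by the ideal generated by $[x_2,x_3]$ is commutative and is
generated by three elements of square zero, so $\sigma^4$ lies in that ideal.
Hence $2\sigma^5=0$ in $A_0$, which proves the first claim.

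Now let $\ch K=2$. By Proposition~\ref{p:psi}, the condition $F_W'\ne0$ depends
only on the $G_1$-orbit of $W$. By Proposition~\ref{p:normal}(b), we may
therefore assume that
\[
W=L_\lambda+\sum_{r\ge2}c_{2r}w_r^2+\sum_{d\ge3\text{ odd}}c_dw_d .
\]
The squares $w_r^2$ have vanishing cyclic derivatives, and their traces
$\Tr(w_r^2)=(\Tr w_r)^2$ have vanishing partial derivatives. By~\eqref{e:xi},
there is a homomorphism from $A_0$ to the $2\times2$ matrices over $K[z]$ with
$x_i\mapsto z\xi_i$ and $\sigma\mapsto z$. It is injective, because
$1,\xi_2,\xi_3,\xi_2\xi_3$ are linearly independent.

Suppose that $c_d=0$ for all odd $d$. Then $t_W=0$ and $F_W'=0$. Moreover $A$ is
the completion of $A_0$, which is infinite-dimensional.

Otherwise, let $d$ be the least odd index with $c_d\ne0$. By Lemma~\ref{l:F}(a),
the coefficient of $z^d$ in $F_W$ is $c_d$, so $F_W'\ne0$. Consider the relation
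$\sum_i[x_{i+1},[x_i,\partial_{x_i}f]]=0$ in $A$. Its cubic part is
\[
\lambda\sum_i[x_{i+1},[x_i,x_{i+1}]]+\lambda\sum_i[x_{i+1},[x_i,x_{i+2}]].
\]
The terms of the first sum equal $[x_{i+1}^2,x_i]$ and vanish in $A$. The second
sum is zero by the Jacobi identity. Hence
\[
\omega=\sum_i[x_{i+1},[x_i,\partial_{x_i}w_d]]
\]
vanishes in $\gr A$. For traceless $2\times2$ matrices in characteristic $2$ we
have $[X,Y]=\tr(XY)\cdot1$. So for any matrix $g$,
\[
[\xi_{i+1},[\xi_i,g]]=\tr([\xi_{i+1},\xi_i]\,g)\cdot1=\tr(g)\cdot1 .
\]
It follows that $\omega=\sigma^{d+1}\sum_i\eps(\partial_{x_i}w_d)$ in $A_0$. The
last sum counts, modulo $2$, the letters of the cyclic word $w_d$ whose two
neighbours are different. There are three such letters, namely $x_3$ and its
neighbours. Therefore $\sigma^{d+1}=0$ in $\gr A$, and $\dim A\le4(d+1)$.
\end{proof}

\subsection{Distinguishing the two Jacobian algebras}

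\begin{prop} \label{p:noniso}
If $\ch K\ne2$, then $\cP(X_7,W_0)$ and $\cP(X_7,W_1)$ are not isomorphic.
\end{prop}
\begin{proof}
Put $L=W_0$, $w=(x_1x_2)^2$ and $W=L+\frac14w$. By
Proposition~\ref{p:normal}(b) and Theorem~\ref{t:disc}, $W_1$ is right equivalent
to $W$. In this proof, membership of a potential in an ideal is meant up to
cyclic equivalence.

An isomorphism between the finite-dimensional algebras $\cP(X_7,W)$ and
$\cP(X_7,L)$ can be adjusted by an inner automorphism so that it permutes the
vertices. The permutation comes from an automorphism of the quiver, hence from a
permutation of the indices, and these preserve $L$. So we may assume that the
vertices are fixed. Lifting the images of the arrows gives an automorphism
$\vphi$ such that $\wt W=\vphi(W)$ satisfies $\cJ(\wt W)=\cJ(L)$.

The ideal $\cJ(L)$ is homogeneous, so it contains the cyclic derivatives of each
homogeneous component $\wt W_d$ of $\wt W$. Euler's formula
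$d\,\wt W_d=\sum_a|a|\,a\,\partial_a\wt W_d$ shows that $\wt W_d\in\cJ(L)$ for
$d=1,2,4$. The same holds for all other $d$ by Proposition~\ref{p:normal}(a).
Hence $\wt W\in\cJ(\wt W)$, and so $W\in\cJ(W)$. Euler's formula also gives
$2L+w\in\cJ(W)$, and we conclude that $w\in\cJ(W)$.

Consequently $w=DW+O(5)$ for a derivation $D=\sum_{n\ge-1}D_n$, with $D_n$
homogeneous of weight $n$. In weights $2$ and $4$ this reads
\[
D_0L=0,\qquad D_2L+\tfrac14D_0w=w .
\]
We have $D_0x_i=\mu_ix_i$ for some scalars $\mu_i$, and the first equation gives
$\mu_i+\mu_j=0$ for $i\ne j$. Hence all the $\mu_i$ vanish and $D_2L=w$. This
contradicts Lemma~\ref{l:forms}(b), since $u(w)=1$ and $v(w)=0$.
\end{proof}

Weakly right equivalent potentials have isomorphic Jacobian algebras, so
Theorem~\ref{t:D} follows from Propositions~\ref{p:fd} and~\ref{p:noniso}
together with Theorems~\ref{t:B} and~\ref{t:char2}.

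\end{document}
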